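\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
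\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}^+(2,\mathbb{R})}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Stable objects and linear sections]{Stable objects and linear sections of Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; secondary 14J42, 14J45, 14D20}
\keywords{Kuznetsov components, Gushel--Mukai varieties, Bridgeland stability, Clifford algebras, Lagrangian covering families}

\begin{abstract}
Let $Y$ be a linear section of a Gushel--Mukai (GM) variety $X$. Feyzbakhsh, Guo, Liu and Zhang showed that pull-back and push-forward between the Kuznetsov components preserve semistability when $Y$ is a smooth divisor and the even-dimensional member of the pair is very general. We prove this for every $X$ and for all sections of dimension at least two, with arbitrary singularities, that lie in no Schubert divisor. The last condition is necessary. We then determine the Jordan--H\"older factors of the pull-back and push-forward of every stable object, in terms of the Clifford algebra of a quadratic form attached to the object. As an application, we show that the Lagrangians coming from hyperplane sections of a GM fourfold cover its hyperk\"ahler moduli spaces whenever the dimensions allow it. This settles the open twelve-dimensional case.
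\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of stable objects in K3 categories provide infinitely many locally complete families of projective hyperk\"ahler manifolds. For the Kuznetsov component of a Gushel--Mukai (GM) fourfold, these spaces were constructed in \cite{PPZ1}. Their Lagrangian subvarieties can be studied through hyperplane sections of the fourfold, once one knows what happens to a stable object when it is restricted to a section or pushed forward from one.

By a \emph{GM scheme} $X$ of dimension $2\le n\le 6$ we mean a dimensionally transverse intersection of the cone over $\Gr(2,5)$ with a linear space and a quadric, away from the vertex. It may be singular, reducible or non-reduced. The smooth ones are the GM varieties. If $\cU$ is the tautological bundle and $H$ the hyperplane class, the Kuznetsov component is
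\[\Ku(X)=\langle \oh,\cU^\vee,\dots,\oh((n-3)H),\cU^\vee((n-3)H)\rangle^\perp\subset \D^b(X),\]
so that $\Ku(X)=\D^b(X)$ for $n=2$. A linear section $j\colon Y\hookrightarrow X$ of the expected dimension, which we always take to be at least two, gives adjoint functors
\[j^*\colon \Ku(X)\to\Ku(Y),\qquad j_\sharp:=\pr_X\circ j_*\colon \Ku(Y)\to \Ku(X).\]
Feyzbakhsh, Guo, Liu and Zhang \cite[Theorems 1.1 and 4.8]{FGLZ} proved that both functors preserve semistability when $X$ is smooth with $n\geq 4$, $Y$ is a smooth hyperplane section, and the even-dimensional one of the two is not Hodge-special.

\subsection*{Preservation of semistability}
Call a GM scheme \emph{Schubert-free} if it does not lie in the cone over a Schubert divisor of $\Gr(2,5)$. All GM varieties of dimension at least three are Schubert-free. For a Schubert-free $X$, the category $\Ku(X)$ has a canonical involution $T$, and we consider the stability conditions that are \emph{invariant} under it (Definition \ref{def-invariant}). In the situation of \cite[Theorem 1.1]{FGLZ}, these are exactly the stability conditions used there.

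\begin{theorem}[{Theorem \ref{thm-semistable}, Proposition \ref{prop-schubert}}]\label{intro-1}
Let $X$ be a Schubert-free GM scheme and $j\colon Y\hookrightarrow X$ a linear section of any codimension. If $Y$ is Schubert-free, then $\Ku(X)$ and $\Ku(Y)$ have invariant stability conditions $\sigma_X$ and $\sigma_Y$, unique up to the $\GL$-action, and:
\begin{enumerate}
\item $E\in\Ku(Y)$ is $\sigma_Y$-semistable exactly when $j_\sharp E$ is $\sigma_X$-semistable;
\item $F\in\Ku(X)$ is $\sigma_X$-semistable exactly when $j^*F$ is $\sigma_Y$-semistable.
\end{enumerate}
If $Y$ is not Schubert-free, then \textup{(1)} fails for every stability condition on $\Ku(Y)$.
\end{theorem}

The failure comes from a non-zero kernel of $j_\sharp$. For hyperplane sections we show that (1) and (2) always hold for the quotient $\Ku(Y)/\ker j_\sharp$. We do not treat this quotient in higher codimension.

\subsection*{Stable objects and Clifford algebras}
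Our main result says precisely what the two functors do to stable objects. To each stable $F\in\Ku(X)$ we attach a finite-dimensional quadratic space $(N_F,q_F)$ with a linear map
\[\nu\colon N_F\to V_X:=H^0(X,\oh_X(H)),\]
whose kernel is $\Hom(F,TF)$. Its elements are null-homotopies for the action of linear forms on $F$, and $q_F$ is the operation of squaring a homotopy. This one space controls all linear sections at once. We write $\ell(-)$ for the number of Jordan--H\"older factors.

\begin{theorem}[{Theorem \ref{thm-clifford}}]\label{intro-2}
Let $Y\subset X$ be a Schubert-free linear section, cut out by a subspace $L\subset V_X$ of dimension $c$. Taking Jordan--H\"older factors of $j^*F$ and of $j_\sharp E$ defines mutually inverse bijections between the $T$-orbits of stable objects $F\in\Ku(X)$ and $E\in\Ku(Y)$. If $F$ and $E$ correspond, and $s$ is the largest dimension of a totally isotropic subspace of $N=\nu^{-1}(L)\subset N_F$, then
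\[\ell(j^*F)=2^{s},\qquad \ell(j_\sharp E)=2^{c-s},\qquad \End(j^*F)\cong \Cl_0(N).\]
Moreover, $j^*F$ is polystable if and only if $N$ is non-degenerate, and $j_\sharp E$ is polystable if and only if $\nu(N)=L$.
\end{theorem}

For $c=1$ it follows that exactly one of $j^*F$ and $j_\sharp E$ is stable, which is the stability criterion of \cite[Theorem 4.8]{FGLZ}. The theorem also identifies the hyperplanes on which $F$ becomes strictly semistable: they are parametrized by the quadric $\{q_F=0\}$.

\subsection*{Lagrangian covering families}
Let $X$ be a GM fourfold and $\Lambda_1,\Lambda_2\in\Knum(\Ku(X))$ the two canonical classes. For general $X$ and coprime $a,b$, push-forward from hyperplane sections gives a family of Lagrangians in the moduli space of class $a\Lambda_1+b\Lambda_2$ \cite[Theorem 5.8]{FGLZ}. For dimension reasons it can be a covering family only if $a^2+b^2\le 7$. Whether it is one for $a^2+b^2=5$, where the moduli space has dimension twelve, is left open in \cite[Section 5.4]{FGLZ}. The quadrics above are the fibres of this family over the moduli space, and we can compute their dimension.

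\begin{theorem}[{Theorem \ref{thm-cover}}]\label{intro-3}
Let $X$ be any smooth GM fourfold, let $a,b$ be coprime, and put $k=a^2+b^2$. Let $F$ be a very general stable object of class $a\Lambda_1+b\Lambda_2$.
\begin{enumerate}
\item If $k\le 7$, then $\{q_F=0\}\subset\PP(N_F)$ is a quadric of dimension $7-k$, and $F$ is the push-forward of a stable object from a smooth hyperplane section.
\item If $k\geq 8$, then $j^*F$ is stable on every Schubert-free linear section.
\end{enumerate}
In particular, the Lagrangian family of \cite[Theorem 5.8]{FGLZ} is a covering family if and only if $k\le 7$.
\end{theorem}

\subsection*{Related work}
Stability conditions on Kuznetsov components of GM varieties come from \cite{BLMS,PPZ1}, and certain singular Fano threefolds are treated in \cite{LM}. For each fixed class, \cite[Theorems 4.16 and 4.17]{FGLZ} extend the preservation of semistability to general fourfolds. The branch divisor of a special fourfold is treated in \cite{PPZ2}, and very general cubic fourfolds in \cite{LLPZ}. Covering families for $k=1$ and $k=2$ were obtained from explicit models of the moduli spaces in \cite{IM} and \cite{FGLZ2}.

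The idea of transporting a stability condition along a functor goes back to \cite{Pol,MMS}; see also \cite[Section 8.2]{HKKP}. The closest precedents for Section \ref{sec-semistable} are the papers of Wu \cite{Wu} and Aravena--Liu--Tevelev \cite{ALT}, which use matrix factorizations to pass from a smooth hypersurface to a smooth hyperplane section. Their categories are smooth and proper. Ours need not be proper, and we argue with the degrees of generators of a factorization.

The algebra $B_\bG$ below is the usual noncommutative resolution of the cone over the Grassmannian, cf.~\cite{Kuz}. Clifford algebras generated by homotopies are familiar from the stabilized residue field of a hypersurface \cite{BEH,Dyc}. Theorem \ref{intro-2} finds such an algebra for every stable object.

\subsection*{Plan of the paper}
Section \ref{sec-prelim} describes $\Ku(X)$ by matrix factorizations. We prove Theorem \ref{intro-1} in Section \ref{sec-semistable}, Theorem \ref{intro-2} in Section \ref{sec-clifford}, and Theorem \ref{intro-3} in Section \ref{sec-cover}.

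\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$, and all functors are derived.
\item Modules are finitely generated graded right modules, with $\sM(i)_m=\sM_{i+m}$. The quotient of the bounded derived category of $B$-modules by the perfect complexes is $\Dsg(B)$.
\item $\Cl(N)$ is the Clifford algebra of a quadratic space $(N,q)$, with relations $\xi^2=q(\xi)$, and $\Cl_0(N)$ is its even part.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

In this section we translate the functors $j^*$, $j_\sharp$ and $T$ into algebra and fix the class of stability conditions.

\subsection{Gushel--Mukai schemes}
Let $\bG=\Gr(2,V_5)$. Its cone lies in a $\PP^{10}$ whose space of linear forms is $\wedge^2V_5^\vee\oplus\CC t$.

\begin{definition}
A \emph{GM scheme} of dimension $n\geq2$ is an $n$-dimensional scheme
\[X=\mathrm{Cone}(\bG)\cap\{K=0\}\cap\{w=0\}\]
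not containing the vertex, where $K$ is a space of linear forms of dimension $6-n$ and $w$ is a quadratic form. It is \emph{Schubert-free} if $K$ contains no non-zero form $e\wedge e'$ with $e,e'\in V_5^\vee$.
\end{definition}

The divisor $\{e\wedge e'=0\}$ of the cone is singular along a $\PP^3$. If it contains $X$, then $X$ is cut out in it by $6-n$ equations. Hence a smooth $X$ with $n\geq 3$ is Schubert-free. If $Y\subset X$ is a Schubert-free linear section, then so is every intermediate linear section.

Put $\cE=\oh\oplus\cU^\vee$ and
\[B_\bG=\bigoplus_m\Hom_\bG(\cE,\cE(mH)),\qquad A_X=B_\bG[t]/(K),\qquad B_X=A_X/(w).\]
By Borel--Weil--Bott, the twists of $\cE^\vee\otimes\cE$ on $\bG$ have no intermediate cohomology, and the negative twists have no sections. Thus $B_\bG$ is non-negatively graded and maximal Cohen--Macaulay (MCM) over the coordinate ring of $\bG$. Its degree zero part is the path algebra of the Kronecker quiver with five arrows.

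The equations of $X$ form a regular sequence. So the coordinate ring $S_X$ is Gorenstein with canonical module $S_X(-\iota)$, where $\iota=n-2$, and $B_X$ is MCM over it. It follows that $B_X=\bigoplus_m\Hom_X(\cE,\cE(mH))$ and that the intermediate cohomology vanishes on $X$ as well. By Serre duality we get semi-orthogonal decompositions
\begin{equation}\label{eq-sod}
\D^b(X)=\langle\cE(-iH),\dots,\cE(-H),\Ku(X),\cE,\dots,\cE((\iota-i-1)H)\rangle
\end{equation}
for $0\le i\le\iota$, where $\cE$ stands for the exceptional pair $\oh,\cU^\vee$. The case $i=\iota$ gives the right adjoint $\pr_X$ of the inclusion of $\Ku(X)$.

For a linear section $j\colon Y\hookrightarrow X$, the Koszul complex shows that $j^*\Ku(X)\subset\Ku(Y)$. The right adjoint of $j^*$ is $j_\sharp=\pr_X\circ j_*$. By uniqueness of adjoints, this is the functor of \cite{FGLZ} in the cases considered there.

\subsection{Graded modules}
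The following is a version of Orlov's theorem \cite{Orl}.

\begin{proposition}\label{prop-orlov}
The functor $\Gamma(F)=\bigoplus_{m>0}\RHom(\cE,F(mH))$ induces an equivalence $\Ku(X)\simeq\Dsg(B_X)$. It identifies $j_\sharp$ with restriction of scalars and $j^*$ with $-\otimes_{B_X}B_Y$. If $X$ is Schubert-free, then $A_X$ has finite graded global dimension.
\end{proposition}

\begin{proof}
Write $B=B_X$ and $S=S_X$. The trace form gives an isomorphism of bimodules $B\cong\Hom_S(B,S)$. Hence $\sM^*:=\RHom_B(\sM,B)\cong\RHom_S(\sM,S)$, and $B$ has finite injective dimension on both sides. For such a non-negatively graded noetherian algebra, with $B_0$ of finite global dimension, the quotient functor identifies $\Dsg(B)$ with the category of bounded complexes $\sM$ such that $\sM$ lives in degrees $>0$ and $\sM^*$ in degrees $\geq0$; see \cite[Section 2]{IY} or \cite[Section 5]{BS}.

By local duality, the condition on $\sM^*$ says that the local cohomology of $\sM$ at the irrelevant ideal vanishes in degrees $>-\iota$. If $F\in\D^b(X)$ is the sheafification of $\sM$, this means that $\sM_m\to\RHom(\cE,F(mH))$ is an isomorphism for all $m>-\iota$. Together, the two conditions say that $F\in\Ku(X)$ and $\sM\cong\Gamma(F)$. The functor $\Gamma$ to complexes living in positive degrees is right adjoint to sheafification with invertible counit, so it is fully faithful. This proves the equivalence.

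For $1\le i\le\iota$ we have $\Gamma(\cE(-iH))=B(-i)$, so $\Gamma\circ\pr_X\cong\Gamma$ in $\Dsg(B)$. Since $\Gamma(j_*E)$ is $\Gamma(E)$ regarded as a $B_X$-module, we obtain the description of $j_\sharp$. That of $j^*$ follows by adjunction.

Suppose $X$ is Schubert-free, and put $K_0=K\cap\wedge^2V_5^\vee$. Then $\PP(K_0)$ misses the dual variety $\Gr(2,V_5^\vee)$, which has codimension three. So $\dim K_0\le3$, and $\bG'=\bG\cap\{K_0=0\}$ is smooth of index $\iota'=5-\dim K_0$. The bundles $\cE,\dots,\cE((\iota'-1)H)$ generate $\D^b(\bG')$ by \cite[Lemma 2.2]{KP}. The argument above, applied to $\bG'$, gives $\Dsg(B_\bG/(K_0))=0$, so this algebra has finite graded global dimension. Finally, $A_X$ is either $B_\bG/(K_0)$ or a polynomial ring in $t$ over it.
\end{proof}

We define autoequivalences of $\Ku(X)=\Dsg(B_X)$ by
\[T:=(-1)[1],\qquad \sh{i}:=T^i[i].\]
They commute with $j^*$ and $j_\sharp$. For $n\geq3$ we have $TF=\pr_X(F(-H))[1]$, which is the functor $T_X$ of \cite[Lemma 4.3]{FGLZ}.

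Let $Y=\{h=0\}$ be a hyperplane section. The right adjoint of $j_\sharp$ is $\RHom_{B_X}(B_Y,-)=T^{-1}j^*$. The bimodule $B_Y$ is the cone of $h\colon B_X(-1)\to B_X$, and the derived tensor product $B_Y\otimes_{B_X}B_Y$ has cohomology $B_Y(-1)$ and $B_Y$ in degrees $-1$ and $0$. This gives functorial triangles
\begin{equation}\label{eq-triangles}
F\to j_\sharp j^*F\to TF\xrightarrow{\,h\,}F[1],\qquad TE\to j^*j_\sharp E\to E\to TE[1].
\end{equation}
Up to $T$, the first two arrows of each triangle are units and counits of the two adjunctions.

\subsection{Matrix factorizations}\label{subsec-mf}
A \emph{factorization} of $w$ is a projective $A_X$-module $P=P^+\oplus P^-$ with an odd endomorphism $d$ of degree one such that $d^2=w$. The $A_X$-linear maps $P\to Q$, graded by their degree, form a complex $C^\bullet(P,Q)$ with differential
\[Df=df-(-1)^{|f|}fd,\]
where $|f|$ is the parity. Its cohomology $H^i(P,Q)$ splits by parity into $H^i(P,Q)^\pm$. The homotopy category of factorizations has morphism spaces $H^0(P,Q)^+$.

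Sending $P$ to the cokernel of $d\colon P^-(-1)\to P^+$ embeds the homotopy category fully faithfully in $\Dsg(B_X)$. The standard proof \cite{Eis,Buc,Orl} applies because $w$ is central and regular. Indeed, $\Dsg(B_X)$ is the stable category of MCM modules, a map of cokernels lifts to the factorizations, and it factors through a projective module exactly when the lift is null-homotopic. Under this embedding $T$ is the change of parity, $\sh{1}$ is the grading shift, and $j^*P=P/LP$ for the section cut out by $L$. Moreover,
\[H^i(P,Q)^+=\Hom(P,Q\sh{i}),\qquad H^i(P,Q)^-=\Hom(P,TQ\sh{i}).\]

An MCM module $\sM$ over $B_X$ satisfies $\Ext^{\geq2}_{A_X}(\sM,A_X)=0$. If $X$ is Schubert-free, $\sM$ therefore has projective dimension at most one over $A_X$, and so it comes from a factorization. In this case we identify $\Ku(X)$ with the homotopy category of factorizations. In particular $T^2\cong\id$.

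\subsection{Stability conditions}
We write stability conditions as pairs $(Z,\cP)$ of a central charge and a compatible slicing \cite{Bri}.

\begin{definition}\label{def-invariant}
Such a pair on $\Ku(X)$ is an \emph{invariant stability condition} if:
\begin{enumerate}
\item $T\cP(\phi)=\cP(\phi)$ for all $\phi$, and $Z\circ T=Z$;
\item $Z$ is a linear combination of functions $\chi(G,-)$, with $G\in\Ku(X)$ a perfect complex on $X$, and its image is a lattice of rank two in $\CC$.
\end{enumerate}
\end{definition}

The support property holds trivially with respect to this lattice, and each $\cP(\phi)$ is an abelian category of finite length. Remark \ref{rmk-smooth} compares the definition with the usual one for smooth $X$. Our starting point is the following known result.

\begin{theorem}[{\cite{BLMS,PR,JLLZ,FP}}]\label{thm-threefold}
On the Kuznetsov component of a smooth GM threefold, Serre-invariant numerical stability conditions exist and form one $\GL$-orbit. Their central charges map $\Knum=\ZZ\lambda_1\oplus\ZZ\lambda_2$ isomorphically onto a lattice in $\CC$.
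\end{theorem}

On such a threefold the Serre functor is $T[2]$, and $T$ acts trivially on $\Knum$. By \cite[Lemma 3.2]{FGLZ}, Serre-invariance is therefore the same as invariance.

\section{Semistability of pull-back and push-forward objects}\label{sec-semistable}

The aim of this section is the following theorem, together with its converse in Proposition \ref{prop-schubert}.

\begin{theorem}\label{thm-semistable}
Let $X$ be a Schubert-free GM scheme. The invariant stability conditions on $\Ku(X)$ form exactly one $\GL$-orbit. If $j\colon Y\hookrightarrow X$ is a Schubert-free linear section and $(Z_X,\cP_X)$ is invariant, then there is an invariant $(Z_Y,\cP_Y)$ with $Z_Y=Z_X\circ j_\sharp$ and
\[E\in\cP_Y(\phi)\iff j_\sharp E\in\cP_X(\phi),\qquad F\in\cP_X(\phi)\iff j^*F\in\cP_Y(\phi).\]
\end{theorem}

First let $Y$ be a Schubert-free hyperplane section. We treat both directions together. Let $\Phi\colon\cC\to\cC'$ be either $j_\sharp$ or $j^*$, and let $\Psi$ be its left adjoint, which is $j^*$ or $Tj_\sharp$ respectively. By \eqref{eq-triangles}, the unit and the counit fit into triangles
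\begin{equation}\label{eq-unit}
G\to\Phi\Psi G\to TG,\qquad \Psi\Phi E\to E\xrightarrow{\theta_E}E\sh{1},
\end{equation}
where $\theta$ is a natural transformation.

\subsection{Degrees of generators}
After splitting off contractible summands, a factorization $P$ becomes \emph{minimal}, meaning that $d$ vanishes modulo the graded Jacobson radical $J$ of $A_X$. Let $\deg P\subset\ZZ$ be the set of degrees of the minimal generators of this minimal factorization. It is finite, and empty only for $P\cong0$. We have $\deg TP=\deg P$ and $\deg P\sh{1}=\deg P-1$.

\begin{lemma}\label{lem-degrees}\leavevmode
\begin{enumerate}
\item There is an object $\Sigma$ such that $m\in\deg P$ if and only if $\Hom(P,\Sigma\sh{-m})\neq0$.
\item If $\max\deg P<\min\deg Q$, then $\Hom(P,Q)=0$.
\item If $m\notin\deg P$, there is a triangle $P'\to P\to P''$ with $\deg P'\subset(-\infty,m)$ and $\deg P''\subset(m,\infty)$. It is unique up to isomorphism.
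\item $\deg\Phi E\subset\deg E$ and $\deg\Psi G\subset\deg G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take all factorizations minimal. Morphisms from $P$ to the $B_X$-module $(A_X/J)(-m)$ in $\Dsg(B_X)$ are computed from the periodic complex $P/wP$. By minimality they form the space $\Hom_{A_X}(P^+,(A_X/J)(-m))$. So $\Sigma=A_X/J\oplus T(A_X/J)$ satisfies (1).

In (2), the module $Q$ is zero in the degrees of the generators of $P$.

In (3), let $P'$ be the direct summand of the module $P$ generated in degrees $<m$. It contains every element of degree $\le m$, so $d$ preserves it. Put $P''=P/P'$. Uniqueness follows from (2).

The reduction of a minimal factorization is minimal, so $\deg j^*F=\deg F$. By (1) and \eqref{eq-triangles}, we then have $\deg j_\sharp E=\deg j^*j_\sharp E\subset\deg E$. This gives (4).
\end{proof}

The next lemma says that a long gap in the degrees of $\Phi E$ forces a gap in those of $E$.

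\begin{lemma}\label{lem-gap}
There is an integer $e>0$ such that $\deg\Phi E\cap[m,m+e)=\varnothing$ implies $m\notin\deg E$. In particular, $\Phi E=0$ implies $E=0$.
\end{lemma}

\begin{proof}
Take $\Sigma\in\cC$ as in Lemma \ref{lem-degrees}(1), and choose $e>0$ with $-e\notin\deg\Sigma$. Then $\Hom(\Sigma,\Sigma\sh{e})=0$. Write $\theta^e\colon\id\to\sh{e}$ for the iterate of $\theta$.

Let $f\colon E\to\Sigma\sh{-m}$. For $0\le i<e$, the hypothesis and Lemma \ref{lem-degrees} give $\Hom(\Psi\Phi E\sh{i},\Sigma\sh{-m})=0$. Applying \eqref{eq-unit} $e$ times, we can write $f=g\sh{e}\circ\theta^e_E$ with $g\colon E\to\Sigma\sh{-m-e}$. By naturality, $f=\theta^e_{\Sigma\sh{-m-e}}\circ g=0$.
\end{proof}

\subsection{Lifting Harder--Narasimhan filtrations}
Fix a slicing $\cP'$ of $\cC'$ that is preserved by $T$.

\begin{lemma}\label{lem-formal}\leavevmode
\begin{enumerate}
\item If $\Phi E\in\cP'(>\phi)$ and $\Phi E'\in\cP'(\le\phi)$, then every morphism $E\to E'$ factors through $E\sh{i}$ for all $i\geq0$.
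\item Let $G'\to\Phi E\xrightarrow{g}G''$ be a triangle with $G'\in\cP'(>\phi)$ and $G''\in\cP'(\le\phi)$. For every $i\geq1$ there is a morphism $E\to E_i$ which $\Phi$ maps to $(0,g)\colon\Phi E\to G'\sh{i}\oplus G''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq0$ we have $\Hom(\Psi\Phi E\sh{i},E')=\Hom(\Phi E\sh{i},\Phi E')=0$. So (1) follows from \eqref{eq-unit}.

For (2), let $E_1$ be the cone of the adjoint map $\Psi G'\to E$. The octahedral axiom for $G'\to\Phi\Psi G'\to\Phi E$ gives a triangle
\[TG'\to G''\to\Phi E_1\to G'\sh{1}\]
such that $\Phi E\to\Phi E_1$ is $g$ followed by the middle arrow. The first arrow is zero, since $TG'\in\cP'(>\phi)$. This proves the case $i=1$. To pass from $i$ to $i+1$, apply it to the split triangle $G'\sh{i}\to\Phi E_i\to G''$.
\end{proof}

\begin{proposition}\label{prop-transport}
The categories $\cP(\phi)=\{E\in\cC:\Phi E\in\cP'(\phi)\}$ form a slicing, and $G\in\cP'(\phi)$ if and only if $\Psi G\in\cP(\phi)$. If $(Z',\cP')$ is an invariant stability condition, then so is $(Z'\circ\Phi,\cP)$.
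\end{proposition}

\begin{proof}
A morphism from $E\in\cP(\phi_1)$ to $E'\in\cP(\phi_2)$ with $\phi_1>\phi_2$ factors through every $E\sh{i}$ by Lemma \ref{lem-formal}(1). It vanishes by Lemma \ref{lem-degrees}(2).

Next take a triangle $G'\to\Phi E\xrightarrow{g}G''$ as in Lemma \ref{lem-formal}(2). Choose $m$ with $\deg G''\subset[m+e,\infty)$, and then $i$ with $\deg G'\sh{i}\subset(-\infty,m)$. Lemma \ref{lem-gap} gives $m\notin\deg E_i$. Let $E_i'\to E_i\to E''$ be the triangle of Lemma \ref{lem-degrees}(3). By its uniqueness and Lemma \ref{lem-degrees}(4), its image under $\Phi$ is the split triangle $G'\sh{i}\to\Phi E_i\to G''$. Hence $\Phi$ maps the composite $E\to E''$ to $g$, and we get a triangle $E'\to E\to E''$ with $\Phi E'\cong G'$ and $\Phi E''\cong G''$. Since $\Phi$ kills no non-zero object, induction on the number of Harder--Narasimhan factors of $\Phi E$ yields a Harder--Narasimhan filtration of $E$.

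The first triangle of \eqref{eq-unit} shows that $\Psi$ sends non-zero objects of $\cP'(\phi)$ to non-zero objects of $\cP(\phi)$. Thus $\Psi$ preserves Harder--Narasimhan filtrations, which gives the second claim.

Finally, $\chi(G,\Phi(-))=\chi(\Psi G,-)$, and $\Psi$ preserves perfect complexes of sheaves. The image of $Z'\circ\Phi$ lies between those of $2Z'$ and $Z'$, so it is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semistable}]
The second statement follows by applying Proposition \ref{prop-transport} along a chain of hyperplane sections.

For a hyperplane section, the proposition gives $\GL$-equivariant maps in both directions between the two sets of invariant stability conditions. Each composite keeps the slicing and doubles the central charge. So both maps are bijections. By Theorem \ref{thm-threefold}, it remains to connect any two Schubert-free GM schemes by a zigzag of Schubert-free hyperplane sections.

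If $w$ vanishes at the vertex, we add to it the square of a form in $K$ that does not. Then $X$ is a linear section of the six-dimensional GM scheme $\{w=0\}$. After a change of the coordinate $t$ we have $w=t^2+w_0$, with $w_0$ a quadratic form on $\wedge^2V_5$.

Let $h\in\wedge^2V_5^\vee$ be such that $w_0+h^2$ is not identically zero on $\bG$. The section $t=h$ of $\{t^2+w_0=0\}$ and the section $t=0$ of $\{t^2+w_0+h^2=0\}$ are Schubert-free and isomorphic over $\bG$. Adding ten general squares in this way leads from any given $w_0$ to any sufficiently general quadratic form. This provides the zigzag.
\end{proof}

\begin{remark}\label{rmk-smooth}
For smooth $X$ with $n\geq3$, the invariant stability conditions are exactly the $T$-fixed numerical stability conditions with the support property on $\Knum(\Ku(X))$. To see this, take a smooth threefold section $j\colon Y\hookrightarrow X$, of codimension $c$.

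If $\sigma$ is of the latter kind, transport its slicing and central charge along $j_\sharp$. The result has the support property, because $j^*j_\sharp=2^c$ on $\Knum(\Ku(Y))$. So Theorem \ref{thm-threefold} applies to it, and $2^cZ_X=Z_Y\circ j^*$ shows that the image of $Z_X$ is a lattice.

Conversely, let $\sigma$ be invariant. For odd $n$ the group $\Knum(\Ku(X))$ has rank two, and there is nothing to check. For even $n$, the kernel of $Z_X$ is the orthogonal complement of the classes $j_\sharp\lambda_i$, on which the Mukai pairing $-\chi$ is negative definite. Stable objects have square $\geq-2$, and $|Z_X|$ is bounded away from zero on them. This gives the support property.

Consequently, on a non-Hodge-special fourfold or sixfold all stability conditions are invariant, since they form one orbit \cite[Proposition 4.13]{FGLZ}. On any smooth fourfold, the stability conditions in $\Stab^\circ(\Ku(X))$ constructed in \cite{PPZ1} are $T$-fixed by \cite[Section 8]{PPZ2}, hence invariant.
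\end{remark}

\subsection{Sections in Schubert divisors}

\begin{proposition}\label{prop-schubert}
Let $X$ be Schubert-free, let $(Z_X,\cP_X)$ be invariant, and let $j\colon Y\hookrightarrow X$ be a linear section.
\begin{enumerate}
\item If $Y$ is not Schubert-free, then $\ker j_\sharp\neq0$. There is an object of $\Ku(Y)$ that has semistable push-forward but is not semistable for any stability condition.
\item If $Y$ is any hyperplane section and $E\in\Ku(Y)$, then every Harder--Narasimhan truncation triangle of $j_\sharp E$ is the image of a triangle $E'\to E\to E''$ in $\Ku(Y)$. The categories $\{E:j_\sharp E\in\cP_X(\phi)\}$ form a slicing of $\Ku(Y)/\ker j_\sharp$, for which both equivalences of Theorem \ref{thm-semistable} hold.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $h=e\wedge e'$ vanish on $Y$, and put $Y_1=X\cap\{h=0\}$. The map $(e,e')\colon\oh^{\oplus2}\to\cU^\vee$ and its adjugate $\cU^\vee\to\oh(H)^{\oplus2}$ compose to $h$ in both orders. They define a minimal exact periodic complex of projective $B_{Y_1}$-modules. The cokernel $E_1$ of the first map has projective dimension one over $B_X$, so its push-forward to $\Ku(X)$ is zero.

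The periodic complex stays minimal and exact over $B_Y$, so the restriction $E$ of $E_1$ to $Y$ is non-zero. By \eqref{eq-triangles}, $j_\sharp E$ is an iterated extension of push-forwards of objects $T^iE_1$. Hence $j_\sharp E=0$. For any semistable $F$, the object $j^*F\oplus E\oplus E[1]$ has the required property.

(2) We replace $\deg$ by the standard t-structure, with cohomology sheaves $\cH^m$ and truncations $\tau$. We claim:
\begin{itemize}
\item[$(*)$] If $E\in\Ku(Y)$ and $j_\sharp E\cong F'\oplus F''$ with $F'\in\D^{<m}$ and $F''\in\D^{>m+1}$, then $\tau_{>m}E\in\Ku(Y)$, and $j_\sharp$ maps $E\to\tau_{>m}E$ to the projection onto $F''$.
\end{itemize}
By \eqref{eq-sod} with $i=1$, an object $E\in\D^b(Y)$ lies in $\Ku(Y)$ if and only if $j_*E\in\langle\cE(-H),\Ku(X)\rangle$. In that case there is a triangle
\begin{equation}\label{eq-kronecker}
j_\sharp E\to j_*E\to C,\qquad C\in\langle\oh(-H),\cU\rangle.
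\end{equation}
The Kronecker algebra is hereditary, so $C$ is a direct sum of shifts of two-term complexes of vector bundles. In the situation of $(*)$, the sheaf $\cH^m(C)\cong\cH^m(j_*E)$ is supported on $Y$. A summand placed in degrees $m$ and $m+1$ therefore has $\cH^m=0$, as a vector bundle has no non-zero subsheaf supported on $Y$. Thus $\tau_{>m}C$ is a direct summand of $C$. Since $\cH^{m+1}(j_\sharp E)=0$, truncating \eqref{eq-kronecker} gives a triangle $F''\to j_*\tau_{>m}E\to\tau_{>m}C$. This proves $(*)$.

For $\Phi=j_\sharp$, the proof of Lemma \ref{lem-formal} uses only \eqref{eq-triangles}, so it is valid here. On $\Ku(X)$ we have $\sh{i}=[i]$ for even $i$. Applying $(*)$ to the object $E_i$ of Lemma \ref{lem-formal}(2), with $i$ large and even, lifts the truncation triangle.

Now let $f\colon E\to E'$ be as in Lemma \ref{lem-formal}(1), and choose $m$ with $E'\in\D^{>m}$. Then $f$ factors through $\tau_{>m}(E\sh{i})$, which lies in $\ker j_\sharp$ for large even $i$ by $(*)$. A morphism in the quotient is represented by a roof whose apex has the same push-forward as $E$, so it vanishes as well. Hence we have a slicing. The statement on $j^*$ follows as in Proposition \ref{prop-transport}.
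\end{proof}

\section{Stable objects and Clifford algebras}\label{sec-clifford}

In this section $j\colon Y\hookrightarrow X$ is a Schubert-free linear section, cut out by $L\subset V_X$ with $\dim L=c$. We normalize the stability conditions as in Theorem \ref{thm-semistable}. Then $j^*$ and $j_\sharp$ are exact faithful functors between $\cP_X(\phi)$ and $\cP_Y(\phi)$.

\subsection{The quadratic space of a stable object}
For a factorization $P$, consider the $\ZZ/2$-graded algebra
\[R(P):=H^0(P,P)=\End(P)\oplus\Hom(P,TP).\]
Let $F$ be stable. Then $R(F)^+=\CC$ and non-zero odd elements are invertible, so $\dim R(F)^-\le1$. Define
\[N_F:=\{\xi\in C^0(F,F)^-:D\xi\in V_X\cdot\id\}\big/D\bigl(C^{-1}(F,F)^+\bigr),\]
and define $\nu(\xi)\in V_X$ by $D\xi=\nu(\xi)\id$. By construction there is an exact sequence
\begin{equation}\label{eq-N}
0\to R(F)^-\to N_F\xrightarrow{\,\nu\,}V_X\to H^1(F,F)^+,
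\end{equation}
where the last map sends $h$ to the morphism $h\colon F\to F(1)$.

If $D\xi=h$, then $D(\xi^2)=h\xi-\xi h=0$. We put
\[q_F(\xi):=[\xi^2]\in R(F)^+=\CC.\]
For $\eta$ even of degree $-1$ we have $(\xi+D\eta)^2-\xi^2=D(\eta\xi-\xi\eta+\eta D\eta)$. So $q_F$ is a well-defined quadratic form on $N_F$. It has no non-zero isotropic vector in $\ker\nu$.

Let $N=\nu^{-1}(L)$. An element of $N$ becomes closed modulo $L$, so reduction modulo $L$ defines a homomorphism of $\ZZ/2$-graded algebras
\begin{equation}\label{eq-cl}
\Cl(N)\to R(j^*F).
\end{equation}

\begin{theorem}\label{thm-clifford}
Let $F\in\Ku(X)$ be stable, and let $E$ be a Jordan--H\"older factor of $j^*F$. Let $r$ be the rank of $q_F$ on $N$, and let $s=\dim N-\lceil r/2\rceil$ be the largest dimension of a totally isotropic subspace of $N$.
\begin{enumerate}
\item Every factor of $j^*F$ is $E$ or $TE$, and every factor of $j_\sharp E$ is $F$ or $TF$. This sets up a bijection between the $T$-orbits of stable objects on $X$ and on $Y$.
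\item The map \eqref{eq-cl} is an isomorphism.
\item $\ell(j^*F)=2^s$ and $\ell(j_\sharp E)=2^{c-s}$. Moreover, $E\cong TE$ if and only if $r$ is odd.
\item $j^*F$ is polystable if and only if $N$ is non-degenerate, and $j_\sharp E$ is polystable if and only if $\nu(N)=L$.
\end{enumerate}
\end{theorem}

\subsection{The two extreme cases}
We first prove (1). Then we treat the cases $\nu(N)=0$ and $\nu(N)=L$.

\begin{lemma}\label{lem-partner}
Theorem \ref{thm-clifford}\textup{(1)} holds, and $\ell(j^*F)\cdot\ell(j_\sharp E)=2^c$.
\end{lemma}

\begin{proof}
By \eqref{eq-triangles} and induction on $c$, the object $j_\sharp j^*F$ has $2^c$ factors, each equal to $F$ or $TF$. The analogous statement holds for $j^*j_\sharp E$.

Since $j_\sharp E$ is a non-zero subquotient of $j_\sharp j^*F$, its factors are $F$ or $TF$. So $j^*j_\sharp E$ is filtered by $\ell(j_\sharp E)$ objects, each isomorphic to $j^*F$ or $Tj^*F$. This gives the formula and shows that the factors of $j^*F$ are $E$ or $TE$. Starting from a stable $E$ and a factor of $j_\sharp E$, the symmetric argument shows that every orbit on $Y$ occurs.
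\end{proof}

Let $P$ be semistable and let $\bar P=P/hP$ be its restriction to a hyperplane section. Multiplication by $h$ is injective on $C^\bullet(P,P)$ with cokernel $C^\bullet(\bar P,\bar P)$. As $H^{-1}(P,P)=0$, we obtain an exact sequence
\begin{equation}\label{eq-les}
0\to R(P)\to R(\bar P)\xrightarrow{\,\partial\,}R(P)\xrightarrow{\,h\,}H^1(P,P)\to H^1(\bar P,\bar P),
\end{equation}
where $\partial[\bar f]=[h^{-1}Df]$.

\begin{lemma}\label{lem-free}
If $\nu(N)=0$, then $j^*F$ is stable and $R(F)\cong R(j^*F)$.
\end{lemma}

\begin{proof}
Take $0\neq h\in L$, and let $\bar F$ be the restriction of $F$ to $\{h=0\}$. If $\bar F$ were not stable, Lemma \ref{lem-partner} would show that $F$ is a push-forward from $\{h=0\}$. But $h$ acts by zero on every such push-forward, and by \eqref{eq-N} it does not act by zero on $F$. So $\bar F$ is stable.

Non-zero homogeneous elements of $R(F)$ are invertible, so the map $h$ in \eqref{eq-les} is injective. Thus $R(F)\cong R(\bar F)$. The kernel of $H^1(F,F)^+\to H^1(\bar F,\bar F)^+$ is $\CC h$, so $L/\CC h$ injects into $H^1(\bar F,\bar F)^+$. We conclude by induction on $c$.
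\end{proof}

\begin{lemma}\label{lem-split}
Suppose $\nu(N)=L$. Then $j_\sharp j^*F$ is polystable, and Theorem \ref{thm-clifford} holds.
\end{lemma}

\begin{proof}
We prove (2) by induction on $c$. For $c=0$ it says that $R(F)=\Cl(R(F)^-)$, which is clear. Write $L=L_1\oplus\CC h$ with $h=\nu(\xi)$, and put $N_1=\nu^{-1}(L_1)$ and $P=F/L_1F$. In \eqref{eq-les} we have $\partial(\bar\xi\bar f)=f$ for all $f\in R(P)$. Hence $R(j^*F)$ is a free right $R(P)$-module with basis $1,\bar\xi$. Likewise $\Cl(N)$ is free over $\Cl(N_1)$ with basis $1,\xi$. This proves (2).

The functor $j_\sharp j^*$ is the tensor product with the Koszul complex of $L$, that is, an iterated cone of multiplications by elements of $L$. These act by zero on $F$ and $TF$. So $j_\sharp j^*F$ is a direct sum of $2^c$ copies of $F$ and $TF$. Its subquotient $j_\sharp E$ is then polystable too.

Let $\cS\subset\cP_Y(\phi)$ consist of the objects whose push-forward is a direct sum of copies of $F$ and $TF$. It contains $j^*F$ and is closed under $T$, direct sums and subquotients. The functor
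\[H^0(j^*F,-)=H^0(F,j_\sharp(-))\]
is exact on $\cS$ and kills no non-zero object. So $j^*F\oplus Tj^*F$ is a projective generator of the finite length category $\cS$. The functor is therefore an equivalence from $\cS$ to the category of finite-dimensional $\ZZ/2$-graded modules over $R(j^*F)=\Cl(N)$. It sends $j^*F$ to the regular module, and $T$ to the change of parity.

The radical of the form generates a nilpotent ideal of $\Cl(N)$, and the quotient is the Clifford algebra of a non-degenerate form of rank $r$. This quotient is semisimple and has a unique simple graded module up to parity. That module has dimension $2^{\lceil r/2\rceil}$, and it is isomorphic to its parity change exactly when $r$ is odd. Hence the regular module of $\Cl(N)$ has length $2^s$, and it is semisimple exactly when $N$ is non-degenerate. With Lemma \ref{lem-partner}, this gives (3) and (4).
\end{proof}

\subsection{The general case}

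\begin{proof}[Proof of Theorem \ref{thm-clifford}]
Write $L=L_1\oplus L_2$ with $L_1=\nu(N)$. Let $j_1\colon Y_1\hookrightarrow X$ and $j_2\colon Y_2\hookrightarrow X$ be the sections cut out by $L_1$ and $L_2$, and let $i\colon Y\hookrightarrow Y_1$ be the inclusion. Lemma \ref{lem-split} applies to $j_1$, and Lemma \ref{lem-free} applies to $j_2$.

By Lemma \ref{lem-split} and \eqref{eq-les}, the map $\Cl(N)\cong R(j_1^*F)\to R(j^*F)$ is injective. The Koszul description gives $j_\sharp j^*\cong j_{2\sharp}j_2^*\,j_{1\sharp}j_1^*$. So $j_\sharp j^*F$ is a direct sum of $2^{\dim L_1}$ objects, each isomorphic to $j_{2\sharp}j_2^*F$ or to its image under $T$. By adjunction,
\[\dim R(j^*F)=2^{\dim L_1}\dim R(j_2^*F)=2^{\dim L_1}\dim R(F)=2^{\dim N}.\]
This proves (2).

Let $E_1$ be a factor of $j_1^*F$. Then $j_{1\sharp}E_1$ has $F$ or $TF$ as a direct summand. An element of $L_2$ that acts by zero on $E_1$ therefore acts by zero on $F$, and so it is zero. By Lemma \ref{lem-free}, $i^*E_1$ is stable and $R(E_1)\cong R(i^*E_1)$. Hence $\ell(j^*F)=\ell(j_1^*F)$, and $i^*E_1$ is fixed by $T$ if and only if $E_1$ is. Now (3) follows from Lemmas \ref{lem-split} and \ref{lem-partner}.

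If $N$ is non-degenerate, then $j_1^*F$ is polystable, and so is $j^*F$ by the previous paragraph. Conversely, if $j^*F$ is polystable, then $R(j^*F)$ has no non-zero nilpotent homogeneous ideal, so $N$ is non-degenerate by (2).

If $\nu(N)=L$, then $j_\sharp E$ is polystable by Lemma \ref{lem-split}. Conversely, $L$ acts by zero on $j_\sharp E$. If $j_\sharp E$ is polystable, then $L$ acts by zero on its summand $F$ or $TF$, so $\nu(N)=L$.
\end{proof}

\section{Application: Lagrangian covering families}\label{sec-cover}

In this section $X$ is a smooth GM fourfold and $\sigma=(Z,\cP)$ is an invariant stability condition. For $[h]\in\PP(V_X)=\PP^8$ we write $Y_h$ for the hyperplane section. It is integral, because $\mathrm{Pic}(X)=\ZZ H$. Fix coprime integers $a,b$, and put
\[v=a\Lambda_1+b\Lambda_2,\qquad k=a^2+b^2.\]
For a smooth hyperplane section we have $\Lambda_i=j_\sharp\lambda_i$ \cite[Lemma 4.11]{FGLZ}. Thus $Tv=v$, and $v^2=2k$ for the Mukai pairing.

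By Remark \ref{rmk-smooth}, $\sigma$ lies in the component $\Stab^\dagger(\Ku(X))$ of \cite{PPZ1}. We use the following facts from \cite[Theorems 1.4 and 1.5]{PPZ1}.
\begin{itemize}
\item The kernel of $Z$ on $\Knum(\Ku(X))$ is negative definite and contains no class of square $-2$.
\item For a $v$-generic $\sigma'$ close to $\sigma$, the moduli space $M=M_{\sigma'}(v)$ is a projective hyperk\"ahler manifold of dimension $2k+2$.
\item A quasi-universal family $\cF$ induces a Hodge isometry $v^\perp\cong H^2(M,\ZZ)$. In particular, the symplectic form is the image of a class $\eta\in H^{3,1}(X)$ under the correspondence $\ch_3(\cF)$.
\end{itemize}
The $\sigma$-stable objects of class $v$ form an open subset $M^s\subset M$, which is all of $M$ when $\sigma$ is $v$-generic.

\begin{theorem}\label{thm-cover}
The open set $M^s$ is non-empty. Let $U\subset\PP(V_X)$ be a dense open set of smooth hyperplane sections, and let $F\in M^s$ be very general.
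\begin{enumerate}
\item If $k\le7$, then $\dim N_F=9-k$ and $q_F\neq0$. Moreover, $F\cong j_\sharp E$ for some $[h]\in U$ and some stable $E\in\Ku(Y_h)$ of class $a\lambda_1+b\lambda_2$.
\item If $k\geq8$, then $N_F$ has no non-zero isotropic vector, and $j^*F$ is stable on every Schubert-free linear section.
\end{enumerate}
\end{theorem}

Taking for $U$ the base of the family in \cite[Theorem 5.8]{FGLZ} gives the last sentence of Theorem \ref{intro-3}. For the proof, we bound the dimension of the quadric $\{q_F=0\}$ from below by Serre duality, and from above by means of the symplectic form.

\subsection{A lower bound}

\begin{lemma}\label{lem-lower}
Every $F\in M^s$ satisfies $\dim N_F\geq9-k$.
\end{lemma}

\begin{proof}
We first show that every quadratic form $g$ acts by zero on $F$. Replacing $w$ by $w+\epsilon g$ gives a family of smooth GM fourfolds over a neighbourhood of $\epsilon=0$, along which $v$ stays algebraic. The relative moduli stack of simple universally gluable objects of class $v$ in the Kuznetsov components is smooth over the base \cite[Theorem 1.4]{Per}. So $F$ extends to a perfect complex $F_\epsilon$ on the first order deformation, with base $\CC[\epsilon]$, $\epsilon^2=0$.

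The derived reduction of $\Gamma(F_\epsilon)$ modulo $\epsilon$ is $\Gamma(F)$. Hence a high syzygy of $\Gamma(F_\epsilon)$ over $A_X[\epsilon]/(w+\epsilon g)$ is flat over $\CC[\epsilon]$, and it reduces to an MCM module representing a shift of $F$. That module has projective dimension one over $A_X$. By flatness, the syzygy has projective dimension one over $A_X[\epsilon]$. It therefore comes from a factorization with $(d+\epsilon d')^2=w+\epsilon g$, where $d$ represents a shift of $F$. The coefficient of $\epsilon$ gives $Dd'=g$, as required.

The Serre functor of $\Ku(X)$ is $[2]$, so composition
\[H^1(F,F)^+\times H^1(F,F)^+\to H^2(F,F)^+=\Ext^2(F,F)\cong\CC\]
is a perfect pairing. Taking $g=hh'$ above shows that the image of $V_X$ in $H^1(F,F)^+$ is totally isotropic. Let $\delta=\dim\Hom(F,TF)$. From $\chi(F,TF)=-2k$ and Serre duality we get $\dim H^1(F,F)^+=2k+2\delta$. So the image of $V_X$ has dimension at most $k+\delta$, and \eqref{eq-N} gives $\dim N_F\geq\delta+9-(k+\delta)$.
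\end{proof}

The quadric $\{q_F=0\}$ could a priori parametrize only singular sections, including those in Schubert divisors. We therefore need the next three lemmas for all hyperplanes.

\begin{lemma}\label{lem-push}
Let $F$ be stable, let $0\neq\xi\in N_F$ be isotropic, and put $h=\nu(\xi)$. Then $F\cong j_\sharp E$ for some $E\in\Ku(Y_h)$. Consequently $\ch_3(F)$ vanishes in $\mathrm{CH}^3(X\setminus Y_h)_\QQ$.
\end{lemma}

\begin{proof}
The sequence \eqref{eq-les} holds for any hyperplane, and $\partial\bar\xi=1$. By the full faithfulness in Section \ref{subsec-mf}, $\bar\xi$ defines non-zero morphisms
\[j^*F\xrightarrow{f'}j^*TF\xrightarrow{f}j^*F\]
in $\Ku(Y_h)$, and $ff'=0$ since $q_F(\xi)=0$. By adjunction, $j_\sharp f$ and $j_\sharp f'$ are non-zero. So $j_\sharp f$ is a non-zero, non-injective map between objects of length two in $\cP(\phi)$, and its cokernel is $F$ or $TF$. This cokernel is the last Harder--Narasimhan factor of $j_\sharp\cone(f)$. By Proposition \ref{prop-schubert}(2) it is a push-forward, and hence so is $F$.

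By \eqref{eq-kronecker}, the class of $F$ on $X\setminus Y_h$ is a combination of those of $\oh(-H)$ and $\cU$. For both bundles $\ch_3$ is divisible by $H$, which vanishes on $X\setminus Y_h$.
\end{proof}

\subsection{An upper bound}
The first lemma uses the classical link between cones and negatively twisted vector fields, cf.~\cite{Wah}. The second is an argument in the style of Mumford and Bloch--Srinivas.

\begin{lemma}\label{lem-forms}
If $\widetilde Y$ is a resolution of any hyperplane section $Y\subset X$, then $H^{3,1}(\widetilde Y)=0$.
\end{lemma}

\begin{proof}
Otherwise $\widetilde Y$ carries a non-zero holomorphic two-form. Let $\pi\colon\overline Y\to Y\subset\PP^8$ be the normalization. On the smooth locus of $\overline Y$ we have $\omega_{\overline Y}\subset\pi^*\omega_Y=\oh(-H)$. So the form gives a non-zero section of $\mathcal T_{\overline Y}(-H)$ there, where $\mathcal T$ denotes the tangent sheaf. By normality we obtain a non-zero section of $\pi^*\mathcal T_{\PP^8}(-H)$ on all of $\overline Y$.

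The group $H^1(\overline Y,\oh(-H))\subset H^1(\widetilde Y,\oh(-H))$ is zero by Kawamata--Viehweg vanishing. By the Euler sequence, the section comes from a point $x\in\PP^8$, and this point lies on the embedded tangent space of $Y$ at a general point. Hence $Y$ is a cone with vertex $x$. Then $Y$ lies in the embedded tangent space of $X$ at $x$, which is a $\PP^4$. This is impossible, since $Y$ spans a $\PP^7$.
\end{proof}

Let $\cJ\subset M\times\PP(V_X)$ be the set of pairs $(F,[h])$ such that $\ch_3(F)$ vanishes in $\mathrm{CH}^3(X\setminus Y_h)_\QQ$. Cycles and rational equivalences are parametrized by countably many varieties, so $\cJ$ is a countable union of locally closed subvarieties.

\begin{lemma}\label{lem-isotropic}
If $W\subset M$ is a locally closed subvariety with $W\times\{[h]\}\subset\cJ$, then $\dim W\le k+1$.
\end{lemma}

\begin{proof}
We may shrink $W$ and assume it is smooth. The class $\ch_3(\cF)$ vanishes on every fibre of $W\times(X\setminus Y_h)\to W$. By the Bloch--Srinivas principle \cite[Theorem 10.19]{Voi}, after shrinking $W$ again, it is represented on $W\times X$ by a $\QQ$-cycle supported on $W\times Y_h$. This cycle is the push-forward of a $\QQ$-cycle on $W\times\widetilde Y_h$. By the projection formula, the restriction of the symplectic form to $W$ is the image of $\eta|_{\widetilde Y_h}$ under a correspondence. It vanishes by Lemma \ref{lem-forms}. So $W$ is isotropic, and $\dim W\le\frac12\dim M$.
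\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}]
Let $Y$ be a smooth hyperplane section. Stable objects $E\in\Ku(Y)$ of class $a\lambda_1+b\lambda_2$ exist by \cite[Theorem 1.3]{PPZ2}, and their moduli space has dimension at least $1-\chi(E,E)=k+1$. If $j_\sharp E$ is not stable, then by Lemma \ref{lem-partner} we have $E\cong j^*G$ for a stable $G$ with $[G]+[TG]=v$. The class $u=[G]-[TG]$ is orthogonal to $v$ and lies in $\ker Z$. It is non-zero because $v$ is primitive. As the lattice is even, $u^2\le-4$, and so $4[G]^2=2k+u^2\le2k-4$. Such objects $G$ lie in countably many families of dimension $[G]^2+2\le k/2+1<k+1$. Thus $j_\sharp E$ is stable for some $E$, and $M^s\neq\varnothing$.

By Lemma \ref{lem-isotropic}, every subvariety of $\cJ$ has dimension at most $k+9$, and at most $k+8$ if it lies over the complement of $U$. Since $\dim M=2k+2$, the fibre $\cJ_F$ over a very general $F$ is a countable union of subvarieties of dimension at most $7-k$. For $\cJ_F\setminus U$ the bound is $6-k$. A negative bound means that the set is empty.

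Let $Q_F=\{q_F=0\}\subset\PP(N_F)$. It misses $\PP(\ker\nu)$, so $\nu$ induces a finite map $Q_F\to\PP(V_X)$. Its image lies in $\cJ_F$ by Lemma \ref{lem-push}.

If $k\geq8$, then $Q_F$ is empty, and (2) follows from Theorem \ref{thm-clifford}(3).

If $k\le7$, then Lemma \ref{lem-lower} gives
\[7-k\le\dim N_F-2\le\dim Q_F\le7-k.\]
So $\dim N_F=9-k$ and $q_F\neq0$. The image of $Q_F$ has dimension $7-k$, so it contains a point $[h]\in U$. By Lemma \ref{lem-push}, $F\cong j_\sharp E$ with $E\in\Ku(Y_h)$. The object $E$ is semistable by Theorem \ref{thm-semistable}, and it is stable because $\ell(E)\le\ell(F)=1$. Its class is $a\lambda_1+b\lambda_2$, since $j_\sharp\lambda_i=\Lambda_i$.
\end{proof}

\end{document}
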